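\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Nset}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\II}{\mathcal I}
\newcommand{\Sup}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\wL}{\widetilde{\mathcal L}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\htt}{ht}

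\begin{document}

\title[Centers and maximal ideals for quantum groups]
{On the centers of Joseph's localizations and the maximal ideals
of quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joseph's stratification reduces the study of the prime ideals of a quantum
function algebra $R_q[G]$ to the centers of finitely many localized
quotients $R_\bw$. Yakimov computed these centers over every field and for
every $q$ that is not a root of unity, through an analysis of normal
elements in De Concini--Kac--Procesi algebras. We give a short proof of his
theorem in the same generality. A homogeneous central element is a unit
whose square is known, and a homomorphism to a quantum torus shows which
square roots can exist. A grading of the same torus gives a short proof of
Yakimov's classification of the maximal ideals of $R_q[G]$, and hence of
their finite codimension.
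\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

The prime and primitive spectra of the quantum function algebras $R_q[G]$
of simple groups have been studied since the early 1990s. Hodges and
Levasseur \cite{HL0,HL} in type $A$, Joseph \cite{J1,J} in general, and
Hodges, Levasseur and Toro \cite{HLT} in the multiparameter setting divided
$\Spec R_q[G]$ into finitely many strata, each of which is the spectrum of
a commutative ring. Their work identified these rings up to a finite
extension. Yakimov \cite{Y} removed this ambiguity and went on to classify
the maximal ideals of $R_q[G]$. This paper contains short proofs of these
two results.

To state them we need some notation, which is set out in full in Section
\ref{back}. Let $\g$ be a simple Lie algebra of rank $r$, with Weyl group
$W$, weight lattice $P$ and fundamental weights $\om_1,\ldots,\om_r$. The
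base field $\KK$ is arbitrary and $q\in\KK^*$ is not a root of unity. Each
pair $\bw=(w_+,w_-)\in W\times W$ determines an ideal $I_\bw$ of $R_q[G]$
and normal elements $c^\pm_{w_\pm,\la}$ of the quotient by it. Inverting
them produces Joseph's localization $R_\bw$. The stratum
$\Spec_\bw R_q[G]$ is the spectrum of the center $Z_\bw$ of $R_\bw$.

Let $\II(\bw)$ be the set of indices $i$ with $w_+\om_i=w_-\om_i=\om_i$,
and let $\Sup(\bw)$ be its complement in $\{1,\ldots,r\}$. Write
$P_I=\bigoplus_{i\in I}\Zset\om_i$ and
\[
\wL_\red(\bw)=\ker(w_+-w_-)\cap P_{\Sup(\bw)} .
\]
The main theorem is the following.

\begin{theorem}[{Yakimov \cite[Theorem 1.1]{Y}}]
\label{t1}
Let $\KK$ be any field, let $q\in\KK^*$ not be a root of unity, and let
$\bw\in W\times W$. For every basis $\la^{(1)},\ldots,\la^{(k)}$ of
$\wL_\red(\bw)$, the center $Z_\bw$ is the Laurent polynomial algebra over
$\KK$ in the $\dim\ker(w_+-w_-)$ variables
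\begin{equation}
\label{gens}
c^+_{w_+,\om_i}\quad(i\in\II(\bw)),\qquad
c^+_{w_+,\la^{(j)}}\big(c^-_{w_-,\la^{(j)}}\big)^{-1}\quad(1\le j\le k).
\end{equation}
\end{theorem}

The cases of $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ go back to
\cite{HL0,GLen}, and the analogous statement for symplectic leaves is due
to Kogan and Zelevinsky \cite{KZ}. The elements \eqref{gens} are easily
seen to be central. What has to be shown is that there are no further
central elements, and this amounts to a parity condition on their degrees.
The proof in \cite[\S\S2.7--2.8, 3.4--3.7]{Y} starts from Joseph's model of
$R_\bw$ as a localized twisted product and identifies two of its factors
with De Concini--Kac--Procesi algebras. It obtains a parity condition for
the normal elements of each factor from PBW bases and the
Levendorskii--Soibelman straightening rule, and then passes to the product
by a filtration argument.

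Our proof, in Section \ref{cent}, needs none of these steps. A nonzero
homogeneous central element $z$ is a unit, and $z^2$ is proportional to
$c^+_{w_+,\mu}(c^-_{w_-,\mu})^{-1}$, where $\mu$ is read off from the
degree of $z$. Reduced words for $w_\pm$ give a homomorphism $\phi$ from
$R_\bw$ to a quantum torus. Units of a quantum torus are monomials, so the
exponents of $\phi(z^2)$ are even. This is the required parity condition.
Neither the kernel nor the image of $\phi$ has to be determined.

The second result answered a question of Goodearl and Zhang \cite{GZ}.

\begin{theorem}[{Yakimov \cite[Theorem 1.6]{Y}}]
\label{t2}
Under the same assumptions on $\KK$ and $q$,
\[
\Max R_q[G]=\Prim_{(1,1)}R_q[G].
\]
This space is homeomorphic to $\Max\KK[x_1^{\pm1},\ldots,x_r^{\pm1}]$, and
every maximal ideal of $R_q[G]$ has finite codimension.
\end{theorem}

In \cite[Sections 5, 7, 8]{Y} this is derived from a series of freeness
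theorems, an analysis of the resulting projections, and a base change. In
Section \ref{max} we grade the quantum torus instead. The map $\phi$ sends
$Z_\bw$ to degree zero and $I_{(1,1)}$ to positive degrees, and this
prevents a prime ideal from being comaximal with $I_{(1,1)}$. The results
of \cite{Y} on freeness and normal elements, which are of independent
interest, are neither used nor reproved here.

Besides textbook facts on $\UU_q(\g)$-modules, we quote only the parts of
Joseph's theory listed in Theorem \ref{Joseph}. They are also inputs to
\cite{Y}, and they leave the parity question open. The homomorphism $\phi$
is not new, although we prove everything that we need about it. It is a
form of the tensor product construction of Levendorskii and Soibelman
\cite{LS}, which is applied to pairs of reduced words in
\cite[Section 4]{HLT}. It is also a version of Feigin's homomorphisms
\cite{B} and a quantization of the factorization maps of Fomin and
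Zelevinsky \cite{FZ}, on whose work \cite{KZ} is based. Zhang, Zhang and
Zhang \cite{ZZZ} use tensor modules and quantum tori to construct
representations of $R_q[G]$. They quote Theorem \ref{t1} from \cite{Y}, and
the recent papers \cite{LV,Ra} likewise rely on \cite{Y}. A much deeper
relation between $R_\bw$ and quantum tori is the cluster structure of
Goodearl and Yakimov \cite{GY}, which we do not need. Our contribution
consists of the two arguments in \S\ref{3.5} and
\S\S\ref{4.2}--\ref{4.3}.

\section{Background on quantum function algebras and their spectra}
\label{back}

\subsection{Modules and matrix coefficients}
\label{2.1}
We use the conventions of \cite{Ja} and \cite{Y} for $\UU_q(\g)$. The simple
roots, coroots and reflections are $\al_i$, $\al_i^\vee$ and $s_i$, and $Q$
is the root lattice. For $\mu,\nu\in P$ we write $\mu\le\nu$ if
$\nu-\mu\in\sum_i\Nset\al_i$. The $W$-invariant form is normalized so that
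short roots have square length $2$, and $q_i=q^{\pr{\al_i}{\al_i}/2}$. The
generators $X_i^\pm$, $K_i^{\pm1}$ of $\UU_q(\g)$ satisfy, among other
relations,
\[
K_iX_j^\pm K_i^{-1}=q^{\pm\pr{\al_i}{\al_j}}X_j^\pm,\qquad
[X_i^+,X_j^-]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}} .
\]
The $K_i$ are group-like, and
\[
\Delta(X_i^+)=X_i^+\otimes1+K_i\otimes X_i^+,\qquad
\Delta(X_i^-)=X_i^-\otimes K_i^{-1}+1\otimes X_i^- .
\]
Let $\UU_\pm$ be the subalgebra generated by the $X_i^\pm$.

All modules $V$ are finite dimensional and of type 1. Thus
$V=\bigoplus_{\mu\in P}V_\mu$, where $K_i$ acts on $V_\mu$ by
$q^{\pr{\mu}{\al_i}}$. Such modules are semisimple, their weight
multiplicities are $W$-invariant, and the simple ones are the highest weight
modules $V(\la)$ for $\la$ in the set $P^+$ of dominant weights
\cite[Chapter 5]{Ja}.

The Hopf algebra $R=R_q[G]$ is spanned by the functionals
$c_{\xi,v}\colon x\mapsto\xi(xv)$ on $\UU_q(\g)$, for $v\in V$ and
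$\xi\in V^*$. One has
\begin{equation}
\label{hopf}
c_{\xi,v}\,c_{\xi',v'}=c_{\xi\otimes\xi',v\otimes v'},\qquad
\Delta(c_{\xi,v})=\sum_b c_{\xi,v_b}\otimes c_{\xi_b,v},
\end{equation}
where $\{v_b\}$ is a basis of weight vectors and $\{\xi_b\}$ is the dual
basis. The algebra $R$ is a $P\times P$-graded domain: $c_{\xi,v}$ has
degree $(\nu,\mu)$ if $v\in V_\mu$ and $\xi$ vanishes on all weight spaces
other than $V_\nu$. We call $\mu$ the \emph{right degree}. (In \cite{Y} the
same degree is written $(-\nu,\mu)$.)

\subsection{Demazure modules and the ideals $I_\bw$}
\label{2.2}
For $\la\in P^+$ let $V^+(\la)=V(\la)$, and let $V^-(\la)$ be the simple
module of lowest weight $-\la$. Fix nonzero vectors
$v^\pm_\la\in V^\pm(\la)_{\pm\la}$. For $w\in W$ put
\begin{align*}
V_w^\pm(\la)&=\UU_\pm V^\pm(\la)_{\pm w\la},\\
R^\pm&=\Span\{c_{\xi,v_\la^\pm}\mid\la\in P^+,\ \xi\in V^\pm(\la)^*\},\\
I_w^\pm&=\Span\{c_{\xi,v_\la^\pm}\mid\la\in P^+,\ \xi\in V_w^\pm(\la)^\perp\},
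\end{align*}
and for $\bw=(w_+,w_-)$ put $I_\bw=I^+_{w_+}R^-+R^+I^-_{w_-}$.

Up to a scalar there is exactly one nonzero element $c_{\xi,v^\pm_\la}$ of
degree $\pm(w\la,\la)$. It is denoted by $c^\pm_{w,\la}$. Since
$v^\pm_\la\otimes v^\pm_{\la'}$ generates a copy of $V^\pm(\la+\la')$, the
scalars can be chosen so that
$c^\pm_{w,\la}c^\pm_{w,\la'}=c^\pm_{w,\la+\la'}$. We fix any such choice,
for instance that of \cite[\S2.4]{Y}. When $\bw$ is understood we abbreviate
$c^\pm_\la=c^\pm_{w_\pm,\la}$. Let $E_\bw$ be the multiplicative set
generated by these elements.

\subsection{Joseph's localizations and the stratification of $\Spec R_q[G]$}
\label{2.3}

\begin{theorem}[Joseph; Hodges--Levasseur in type $A$]
\label{Joseph}
One has $R=R^+R^-$, and the following hold.

{\rm(i)} For each $\bw\in W\times W$, $I_\bw$ is a graded completely prime
ideal disjoint from $E_\bw$. For $\la\in P^+$ and $c\in R/I_\bw$ of degree
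$(\nu,\mu)$,
\begin{equation}
\label{comm}
c^\pm_\la\,c=q^{\pr{w_\pm\la}{\nu}-\pr{\la}{\mu}}\,c\,c^\pm_\la .
\end{equation}

{\rm(ii)} The only graded ideals of $R_\bw=(R/I_\bw)[E_\bw^{-1}]$ are $0$
and $R_\bw$.

{\rm(iii)} For each prime ideal $J$ of $R$ there is exactly one $\bw$ such
that $J\supseteq I_\bw$ and $J\cap E_\bw=\emptyset$. Moreover
$J/I_\bw=J^0R_\bw\cap(R/I_\bw)$ for a prime ideal $J^0$ of the center
$Z_\bw$ of $R_\bw$.
\end{theorem}

See \cite{J1}, \cite[9.1.5, 9.2.2 and \S10.3]{J},
\cite[Theorems 4.4 and 4.15]{HLT} and \cite[Chapter II.4]{BG}. The original
treatments are written in characteristic zero. Joseph's results are recorded
for an arbitrary field, with $q$ not a root of unity, in
\cite[\S\S2.3--2.6]{Y}, and we take them as known in that generality, as is
done there. Part (ii) is a form of the statement that the graded primes of
$R$ are the ideals $I_\bw$. Indeed, an ideal maximal among the proper graded
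ideals of $R_\bw$ is prime, so it contracts to some $I_{\bw'}$, and
$\bw'=\bw$ by the uniqueness in (iii).

The prime and primitive ideals attached to $\bw$ by (iii) form the sets
$\Spec_\bw R$ and $\Prim_\bw R$. In $R_\bw$ we define $c^\pm_\la$ for all
$\la\in P$ by multiplicativity. Then \eqref{comm} holds for all $\la\in P$
and all homogeneous $c\in R_\bw$.

\subsection{Quantum tori}
\label{2.4}
A \emph{quantum torus} is a $\KK$-algebra
$\TT=\bigoplus_{\gamma\in\Gamma}\TT_\gamma$, graded by a lattice $\Gamma$,
in which each $\TT_\gamma$ is spanned by a unit. Its nonzero homogeneous
elements are called \emph{monomials}. A tensor product of quantum tori is a
quantum torus. We will use the familiar fact that
\begin{equation}
\label{units}
\text{every unit of a quantum torus is a monomial.}
\end{equation}
To see this, order $\Gamma$ lexicographically and compare the highest and
the lowest terms in an equation $uv=1$.

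\section{The centers of Joseph's localizations}
\label{cent}

\subsection{Statement of the main result}
\label{3.1}
Fix $\bw=(w_+,w_-)$ and consider the lattices
\[
\wL(\bw)=\ker(w_+-w_-)\cap P=P_{\II(\bw)}\oplus\wL_\red(\bw),\qquad
\LL(\bw)=P_{\II(\bw)}\oplus2\wL_\red(\bw).
\]
Both have rank $\dim\ker(w_+-w_-)$, which is therefore the number of the
elements \eqref{gens}. For $\la\in P$ put $a_\la=c^+_\la(c^-_\la)^{-1}$.
This element has right degree $2\la$. Hence the right degrees of the
elements \eqref{gens} form a basis of $\LL(\bw)$, and Theorem \ref{t1} can
be restated as follows.

\begin{theorem}
\label{center}
The Laurent monomials in the elements \eqref{gens}, of which there is one
for each right degree $\mu\in\LL(\bw)$, form a $\KK$-basis of $Z_\bw$.
\end{theorem}

\subsection{The easy inclusion}
\label{3.2}
The argument in this subsection is that of \cite{J1} and \cite[\S3.3]{Y}.

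\begin{lemma}
\label{easy}
The elements $a_\la$ for $\la\in\wL(\bw)$ and $c^+_{\om_i}$ for
$i\in\II(\bw)$ are central in $R_\bw$.
\end{lemma}

\begin{proof}
For $a_\la$ this is immediate from \eqref{comm}. By the definition of
$I^\pm_{w_\pm}$, the image of $R^\pm$ in $R_\bw$ is spanned by elements of
degrees $\pm(\nu,\la)$ with $\la\in P^+$ and $w_\pm\la\le\nu\le\la$. For
$i\in\II(\bw)$,
\[
0\le\pr{\om_i}{\la-\nu}\le\pr{\om_i}{\la-w_\pm\la}=0 .
\]
By \eqref{comm}, $c^+_{\om_i}$ commutes with the images of $R^+$ and $R^-$,
and so with all of $R_\bw$.
\end{proof}

\subsection{A homomorphism from $R_q[G]$ to a quantum torus}
\label{3.3}
Let $\KK[P]$ be the group algebra of $P$, with basis $\{e^\mu\}$. Let
$\BB_i$ be the quantum torus obtained from it by adjoining $t^{\pm1}$,
subject to
\[
e^\mu t=q^{\pr{\mu}{\al_i}}\,t\,e^\mu .
\]
Put $x^\pm_{i,n}=(X_i^\pm)^n\big/\prod_{h=1}^n(1+q_i^2+\cdots+q_i^{2h-2})$.
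The denominator is nonzero because $q$ is not a root of unity. Define linear
maps $\phi_i^\pm\colon R\to\BB_i$ and $\phi_0\colon R\to\KK[P]$ on elements
$c$ of right degree $\mu$ by the finite sums
\[
\phi_i^+(c)=\sum_{n\ge0}c(x^+_{i,n})\,t^ne^\mu,\qquad
\phi_i^-(c)=\sum_{n\ge0}c(x^-_{i,n})\,e^\mu t^n,\qquad
\phi_0(c)=c(1)\,e^\mu .
\]

\begin{lemma}
\label{rankone}
The maps $\phi_i^\pm$ and $\phi_0$ are unital algebra homomorphisms.
\end{lemma}

\begin{proof}
All three preserve $1$, and $\phi_0$ is clearly multiplicative. The
$q$-binomial theorem gives
\[
\Delta(x^+_{i,n})=\sum_{a+b=n}x^+_{i,a}K_i^b\otimes x^+_{i,b},\qquad
\Delta(x^-_{i,n})=\sum_{a+b=n}x^-_{i,a}\otimes x^-_{i,b}K_i^{-a}.
\]
For $c,c'$ of right degrees $\mu,\mu'$ we therefore have
\begin{align*}
(cc')(x^+_{i,n})&=\sum_{a+b=n}q^{b\pr{\mu}{\al_i}}\,c(x^+_{i,a})\,c'(x^+_{i,b}),\\
(cc')(x^-_{i,n})&=\sum_{a+b=n}q^{-a\pr{\mu'}{\al_i}}\,c(x^-_{i,a})\,c'(x^-_{i,b}).
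\end{align*}
The same powers of $q$ occur in the products
\[
t^ae^\mu\cdot t^be^{\mu'}=q^{b\pr{\mu}{\al_i}}\,t^{a+b}e^{\mu+\mu'},\qquad
e^\mu t^a\cdot e^{\mu'}t^b=q^{-a\pr{\mu'}{\al_i}}\,e^{\mu+\mu'}t^{a+b},
\]
so $\phi_i^\pm(cc')=\phi_i^\pm(c)\phi_i^\pm(c')$.
\end{proof}

Choose reduced expressions $w_+=s_{i_1}\cdots s_{i_l}$ and
$w_-=s_{i_{l+1}}\cdots s_{i_N}$, and form the quantum torus
\[
\TT=\BB_{i_1}\otimes\cdots\otimes\BB_{i_N}\otimes\KK[P].
\]
A monomial of $\TT$ has an \emph{exponent} in $\Zset^N$, which lists the
powers of $t$ in the first $N$ factors. It also has a \emph{weight}
$\mu\in P$, given by the element $e^\mu$ in the last factor. Both are
additive under multiplication. Using the iterated coproduct
$\Delta^{(N)}\colon R\to R^{\otimes(N+1)}$, define the algebra homomorphism
\[
\phi=(\phi^-_{i_1}\otimes\cdots\otimes\phi^-_{i_l}\otimes
\phi^+_{i_{l+1}}\otimes\cdots\otimes\phi^+_{i_N}\otimes\phi_0)\circ\Delta^{(N)}
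\colon R\to\TT .
\]
For $\bn=(n_1,\ldots,n_N)\in\Nset^N$ put
\[
X^\bn=(X^-_{i_1})^{n_1}\cdots(X^-_{i_l})^{n_l}\,
(X^+_{i_{l+1}})^{n_{l+1}}\cdots(X^+_{i_N})^{n_N}.
\]
When the factors of $X^\bn$ are applied in turn to $v\in V_\mu$, the
intermediate weights depend only on $\bn$ and $\mu$. Hence \eqref{hopf}
gives
\begin{equation}
\label{phi}
\phi(c_{\xi,v})=\sum_{\bn\in\Nset^N}\xi(X^\bn v)\,M_{\bn,\mu},
\end{equation}
where $M_{\bn,\mu}$ is a monomial of exponent $\bn$ and weight $\mu$.

\subsection{The images of the normal elements $c^\pm_\la$}
\label{3.4}
For $\la\in P$ define the integers
\[
m_j(\la)=
\begin{cases}
\pr{s_{i_{j+1}}\cdots s_{i_l}\la}{\al_{i_j}^\vee},&1\le j\le l,\\
\pr{s_{i_{j+1}}\cdots s_{i_N}\la}{\al_{i_j}^\vee},&l<j\le N.
\end{cases}
\]
Applying one reflection at a time, we get
\begin{equation}
\label{tele}
s_{i_j}\cdots s_{i_l}\la=\la-\sum_{h=j}^l m_h(\la)\al_{i_h}\qquad(j\le l),
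\end{equation}
and the same formula with $N$ in place of $l$ for $j>l$.

The next lemma is a standard property of Demazure modules. We state it for
$w_+$. Its counterpart for $w_-$, $v^-_\la$ and $V^-_{w_-}(\la)$ is obtained
by exchanging $X^+$ with $X^-$ and negating all weights, in both the
statement and the proof.

\begin{lemma}
\label{Dem}
Let $\la\in P^+$ and $u=(X^-_{i_1})^{n_1}\cdots(X^-_{i_l})^{n_l}v^+_\la$.
Then $u\in V^+_{w_+}(\la)$. Moreover, $u$ is a nonzero vector of weight
$w_+\la$ if and only if $n_j=m_j(\la)$ for all $j\le l$.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being clear. Put $i=i_1$, $y=s_iw_+$
and $m=m_1(\la)=\pr{y\la}{\al_i^\vee}$. The root $y^{-1}\al_i$ is positive,
so
\begin{equation}
\label{notwt}
y\la+n\al_i=y(\la+ny^{-1}\al_i)\ \text{ is not a weight of $V(\la)$ for $n>0$.}
\end{equation}
Thus $X_i^+$ kills a vector $v$ spanning $V(\la)_{y\la}$. By the
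representation theory of $\UU_{q_i}(\mathfrak{sl}_2)$, the vector
$v'=(X_i^-)^mv$ spans $V(\la)_{w_+\la}$, it is killed by $X_i^-$, and
$v\in\KK(X_i^+)^mv'$. It follows that $V^+_{w_+}(\la)=\UU_+v'$ contains
$V_y^+(\la)$ and, by the commutator relations, is stable under $X_i^-$.

Write $u=(X_i^-)^{n_1}u'$. By induction $u'\in V^+_y(\la)$, and so
$u\in V^+_{w_+}(\la)$. Suppose that $u$ is nonzero of weight $w_+\la$. Then
$u'$ is nonzero of weight $y\la+(n_1-m)\al_i$. All weights of $V^+_y(\la)$
are $\ge y\la$, so $n_1\ge m$, and \eqref{notwt} gives $n_1=m$. By induction
$n_j=m_j(\la)$ for the remaining $j$. Conversely, for these exponents $u'$
is a nonzero multiple of $v$, and $u$ is a nonzero multiple of $v'$.
\end{proof}

\begin{proposition}
\label{extend}
The map $\phi$ induces a unital homomorphism $\phi\colon R_\bw\to\TT$. For
all $\la\in P$, the elements $\phi(c^+_\la)$ and $\phi(c^-_\la)$ are
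monomials of weights $\la$ and $-\la$, with respective exponents
\[
(m_1(\la),\ldots,m_l(\la),0,\ldots,0)\quad\text{and}\quad
(0,\ldots,0,m_{l+1}(\la),\ldots,m_N(\la)).
\]
\end{proposition}

\begin{proof}
Let $\la\in P^+$. The vector $X^\bn v^+_\la$ is zero unless
$n_{l+1}=\cdots=n_N=0$, and in that case it is the vector of Lemma
\ref{Dem}. So \eqref{phi} shows that $\phi(I^+_{w_+})=0$ and that
$\phi(c^+_\la)$ has a single nonzero term, with the stated exponent and
weight.

Next, $X^\bn v^-_\la=(X^-_{i_1})^{n_1}\cdots(X^-_{i_l})^{n_l}u$, where
$u\in V^-_{w_-}(\la)$ is the vector in the counterpart of Lemma \ref{Dem}.
The space $V^-_{w_-}(\la)$ is $\UU_-$-stable, so $\phi(I^-_{w_-})=0$. Its
weights are all $\le-w_-\la$. Hence $X^\bn v^-_\la$ is nonzero of weight
$-w_-\la$ if and only if $n_1=\cdots=n_l=0$ and $u$ is nonzero of that
weight. This gives the statement on $\phi(c^-_\la)$.

Thus $\phi$ kills $I_\bw$ and sends $E_\bw$ to units, so it induces a
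homomorphism on $R_\bw$. The formulas extend to $\la\in P$ by additivity.
\end{proof}

\subsection{Proof of Theorem \ref{center}}
\label{3.5}
The Laurent monomials in question are central by Lemma \ref{easy}, and they
are linearly independent because their degrees are distinct. Since $Z_\bw$
is graded, it remains to show that a nonzero central element $z$ of degree
$(\nu,\mu)$ is proportional to one of them.

\smallskip
\emph{Step 1: $z$ is a unit and $\nu=w_+\mu=w_-\mu$.}
As is usual in this theory (cf.\ \cite{GL}), $zR_\bw$ is a nonzero graded
ideal, so $z$ is a unit by Theorem \ref{Joseph}(ii). Since $z$ commutes with
every $c^\pm_\la$ and $q$ is not a root of unity, \eqref{comm} gives
$\pr{w_\pm\la}{\nu}=\pr{\la}{\mu}$ for all $\la\in P$. Hence
$\nu=w_\pm\mu$. In particular $\mu\in\wL(\bw)$.

\smallskip
\emph{Step 2: $z$ is determined up to a scalar by $\mu$.}
This is known \cite{J1,HLT}, but it follows at once from the existence of
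$\phi$. By Step 1, the quotient of two such elements is a central element
$f$ of degree $(0,0)$. Suppose that $f\notin\KK$. Then $f-p$ is a unit for
every $p\in\KK$, again by Step 1. By \eqref{units}, both $\phi(f)$ and
$\phi(f)-1$ are monomials, which forces $\phi(f)$ to be a scalar $p$. But
then $\phi$ kills the unit $f-p$, which is impossible.

\smallskip
\emph{Step 3: $\mu\in\LL(\bw)$.}
The elements $z^2$ and $a_\mu$ are central and homogeneous of right degree
$2\mu$. By Step 2,
\[
z^2\in\KK^*a_\mu .
\]
The unit $\phi(z)$ is a monomial, so the exponent of $\phi(a_\mu)$ lies in
$2\Zset^N$. By Proposition \ref{extend} this exponent is
\[
(m_1(\mu),\ldots,m_l(\mu),-m_{l+1}(\mu),\ldots,-m_N(\mu)).
\]
Thus every $m_j(\mu)$ is even. By \eqref{tele},
$s_{i_{j+1}}\cdots s_{i_l}\mu\in\mu+2Q$ for $j\le l$, and likewise
$s_{i_{j+1}}\cdots s_{i_N}\mu\in\mu+2Q$ for $j>l$. Therefore
\[
\pr{\mu}{\al^\vee_{i_j}}\equiv m_j(\mu)\equiv0\pmod 2,\qquad j=1,\ldots,N.
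\]
Every $i\in\Sup(\bw)$ occurs among the $i_j$, since otherwise both $w_+$ and
$w_-$ would fix $\om_i$. Hence $\mu=\theta+2\la$ with
$\theta\in P_{\II(\bw)}$ and $\la\in P_{\Sup(\bw)}$. As $w_+-w_-$ kills
$\mu$ and $\theta$, it kills $\la$. So $\la\in\wL_\red(\bw)$ and
$\mu\in\LL(\bw)$.

\smallskip
By Steps 2 and 3, $z$ is proportional to the Laurent monomial of right
degree $\mu$. This proves Theorems \ref{center} and \ref{t1}.
\qed

\section{The maximal ideals of $R_q[G]$ and the question of Goodearl
and Zhang}
\label{max}

\subsection{Statement of the key result}
\label{4.1}
Theorem \ref{t2} will be deduced in \S\ref{4.4} from the following
statement.

\begin{theorem}
\label{contain}
Every maximal ideal of $R$ contains $I_{(1,1)}$.
\end{theorem}

\subsection{A $\Zset$-grading of the quantum torus}
\label{4.2}
Fix $\bw$, and let $\TT$ and $\phi$ be as in \S\ref{3.3}. Let $\TT^d$ be the
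span of the monomials whose exponent $(n_1,\ldots,n_N)$ satisfies
$n_1+\cdots+n_N=d$. This is a $\Zset$-grading of the algebra $\TT$.

\begin{lemma}
\label{grading}
{\rm(i)} $\phi(I_{(1,1)})\subseteq\bigoplus_{d>0}\TT^d$.

{\rm(ii)} $\phi(Z_\bw)\subseteq\TT^0$.

{\rm(iii)} If $J^0$ is a proper ideal of $Z_\bw$, then
$1\notin\phi(J^0)\TT$.
\end{lemma}

\begin{proof}
(i) By \eqref{phi}, $\phi(R)\subseteq\bigoplus_{d\ge0}\TT^d$, and the
component of $\phi(c_{\xi,v})$ in $\TT^0$ is $\xi(v)M_{\mathbf 0,\mu}$. This
component vanishes for the elements which span $I_1^\pm$, and those elements
generate $I_{(1,1)}$.

(ii) Let $\htt\colon Q\to\Zset$ be the homomorphism with $\htt(\al_i)=1$ for
all $i$. By Proposition \ref{extend} and \eqref{tele},
\[
\phi(c^\pm_\la)\in\TT^{\htt(\la-w_\pm\la)} .
\]
So $\phi(a_\la)\in\TT^0$ when $w_+\la=w_-\la$, and
$\phi(c^+_{\om_i})\in\TT^0$ when $w_+\om_i=\om_i$. Now apply Theorem
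\ref{center}.

(iii) Write $\TT=\bigoplus_{\gamma\in\Gamma}\TT_\gamma$ as in \S\ref{2.4}.
By Proposition \ref{extend}, $\phi$ sends the basis element of $Z_\bw$ of
right degree $\mu$ to a monomial of weight $\mu$. Hence $\phi$ is injective
on $Z_\bw$, and $\phi(Z_\bw)=\bigoplus_{\gamma\in\Gamma'}\TT_\gamma$ for a
subgroup $\Gamma'$ of $\Gamma$. The projection $\TT\to\phi(Z_\bw)$ along the
other $\TT_\gamma$ is a map of left $\phi(Z_\bw)$-modules. It fixes $1$ and
maps $\phi(J^0)\TT$ into $\phi(J^0)$, which does not contain $1$.
\end{proof}

\subsection{Proof of Theorem \ref{contain}}
\label{4.3}
Let $J$ be a maximal ideal of $R$, and take $\bw$ and $J^0$ as in Theorem
\ref{Joseph}(iii). Then $\phi(J)\subseteq\phi(J^0)\TT$. Suppose that $J$
does not contain $I_{(1,1)}$. Then $J+I_{(1,1)}=R$, so $1-y\in J$ for some
$y\in I_{(1,1)}$, and
\[
1-\phi(y)\in\phi(J^0)\TT .
\]
The right ideal $\phi(J^0)\TT$ is $\Zset$-graded by Lemma \ref{grading}(ii).
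It therefore contains the degree zero component of $1-\phi(y)$, which is $1$
by Lemma \ref{grading}(i). This contradicts Lemma \ref{grading}(iii).
\qed

\subsection{Proof of Theorem \ref{t2}}
\label{4.4}
Take $\bw=(1,1)$. Since $V_1^\pm(\la)=\KK v^\pm_\la$ and $R=R^+R^-$, the
domain $R/I_{(1,1)}$ is spanned by the products $c^+_\la c^-_{\la'}$ with
$\la,\la'\in P^+$. It is commutative by \eqref{comm}. The element
$c^+_\la c^-_\la$ is nonzero of degree $(0,0)$, so it lies in $\KK^*$ by
Step 2 of \S\ref{3.5}. Thus the elements of $E_{(1,1)}$ are already
invertible in $R/I_{(1,1)}$, and Theorem \ref{t1} gives
\[
R/I_{(1,1)}=R_{(1,1)}=Z_{(1,1)}
=\KK[(c^+_{\om_1})^{\pm1},\ldots,(c^+_{\om_r})^{\pm1}] .
\]
In particular $\Spec_{(1,1)}R$ consists of all primes containing
$I_{(1,1)}$. The primitive ideals of a commutative ring are its maximal
ideals, so $\Prim_{(1,1)}R$ is the set of maximal ideals containing
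$I_{(1,1)}$. By Theorem \ref{contain} this set is all of $\Max R$. The map
$J\mapsto J/I_{(1,1)}$ is therefore a homeomorphism from $\Max R$ onto the
maximal spectrum of a Laurent polynomial algebra in $r$ variables. By the
Nullstellensatz, each quotient $R/J$ is a finite field extension of $\KK$.
\qed

\end{document}
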